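\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{On differential operators tangent to graphic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the graphic arrangements whose module of logarithmic
differential operators of order two is free, and compute the exponents.
The graphs are the strongly chordal ones with no induced $K_{1,1,3}$.
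This is the second order counterpart of Stanley's theorem. For graphs
without $K_4$ we solve the same problem in all orders.
\end{abstract}

\maketitle

\section{Introduction}

A hyperplane arrangement is called $m$-free if the differential operators
of pure order $m$ which preserve its ideal form a free module. This notion
is due to Holm \cite{H1,H2}, and for $m=1$ it is the usual freeness. By a
theorem of Stanley (\cite{St}, \cite[Section 3]{ER}), the arrangement of a
graph is $1$-free if and only if the graph is chordal. The subject of this
paper is the corresponding problem for $m\ge 2$.

Nakashima proved that the Coxeter arrangements of classical type are
$2$-free \cite{N1}, and that those of types $A_3$ and $B_3$ are $m$-free
for all $m$ \cite{N2}. Generic arrangements were treated in \cite{NOS}.
Abe and Nakashima \cite{AN} described the behavior of $m$-freeness under
products and localization, and gave a free arrangement which is not
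$2$-free. As far as we know, the $m$-free graphic arrangements have not
been determined for any $m\ge 2$.

Section 2 deals with an arbitrary arrangement. We identify the dual of the
module of operators of order $m$ with a graded piece of an ideal in two
sets of variables. For a free arrangement, this reduces $2$-freeness to a
property of a module of double residues.

Section 3 contains the main theorem: the arrangement of a graph is $2$-free
if and only if the graph is strongly chordal and has no induced
$K_{1,1,3}$. We also give a formula for the exponents. The main step is to
adjoin one variable $z$. In the coordinates $z-x_i$, the module of double
residues becomes a quotient of two monomial ideals, whose projective
dimension can be read from the graph.

In Section 4 we turn to higher orders. We show that for graphs without
$K_4$, $2$-freeness implies $m$-freeness for all $m$, and we list these
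graphs. The implication fails in general: we give a graph on six vertices
whose arrangement is $1$-free and $2$-free but not $3$-free. We do not
obtain a classification for $m\ge 3$ when the graph contains $K_4$.

\section{Differential operators on a general arrangement}

\subsection{Definitions and notation}

Let $\A$ be a finite set of linear hyperplanes in $\BC^n$, and let
$S=\BC[x_1,\dots,x_n]$. Choose an equation $\alpha_H$ for each $H\in\A$,
and put $Q=\prod_H\alpha_H(x)$. For $m\ge1$ set
$$
D^{(m)}(\A)=\Bigl\{\theta\in\bigoplus_{|a|=m}S\,\partial^a\ \Big|\
\theta(QS)\subset QS\Bigr\}.
$$
The arrangement is {\it $m$-free} if this $S$-module is free. In that case
the degrees of the coefficients of a homogeneous basis are called the
{\it $m$-exponents}.

We will use Holm's criterion \cite{H2,AN}: an operator $\theta$ of pure
order $m$ belongs to $D^{(m)}(\A)$ if and only if
\begin{equation}\label{holm}
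\theta(\alpha_Hg)\in\alpha_HS\quad
\text{for all $H\in\A$ and all forms $g$ of degree $m-1$.}
\end{equation}
Indeed, by localization $\theta$ preserves $QS$ exactly when it preserves
every $\alpha_HS$. It preserves $\alpha_HS$ exactly when $\alpha_H$ divides
the coefficients of $[\theta,\alpha_H]$, which has pure order $m-1$.

Let $P=S[y_1,\dots,y_n]$, and let $P_m$ be its part of degree $m$ in $y$.
We identify an operator $\theta$ of pure order $m$ with the element of
$\Hom_S(P_m,S)$ which sends $y^a$ to $\theta(x^a)$. Define
$$
J(\A)=\bigcap_{H\in\A}\bigl(\alpha_H(x),\alpha_H(y)\bigr)\subset P,
\qquad L_m=Q^{-1}\bigl(J(\A)\cap P_m\bigr).
$$
The module $L_m$ is graded by the degree in $x$. If $y_i$ is read as
$dx_i$, then $L_1$ is the module of logarithmic $1$-forms.

\subsection{The dual module}

\begin{proposition}\label{dual}
The module $L_m$ is reflexive, and $D^{(m)}(\A)=\Hom_S(L_m,S)$. In
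particular, $\A$ is $m$-free with $m$-exponents $d_i$ if and only if $L_m$
is free with a basis in degrees $-d_i$.
\end{proposition}

\begin{proof}
For a prime $\fp\subset S$ of height one, put
\begin{equation}\label{local}
\Lambda_\fp=\Bigl(P_m+\frac{\alpha_H(y)}{\alpha_H(x)}P_{m-1}\Bigr)_\fp
\quad\text{if }\fp=(\alpha_H),\ H\in\A,
\end{equation}
and $\Lambda_\fp=(P_m)_\fp$ otherwise. The ideal
$(\alpha_H(x),\alpha_H(y))$ is prime and meets $S$ in $(\alpha_H)$, so
membership in it can be tested after localizing at $(\alpha_H)$. Hence
$L_m=\bigcap_\fp\Lambda_\fp$. Since $L_m$ contains $P_m$ and each
$\frac{\alpha_H(y)}{\alpha_H(x)}P_{m-1}$, we also have
$(L_m)_\fp=\Lambda_\fp$. Thus $L_m$ is the intersection of its
localizations at primes of height one, so it is reflexive.

A functional $\theta:P_m\to S$ extends to a map $L_m\to S$ if and only if
it sends each $\Lambda_\fp$ into $S_\fp$. This is condition \eqref{holm}.
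\end{proof}

{\bf Remark.} For the braid arrangement, $J(\A)$ is the ideal of the big
diagonal in $(\BC^2)^n$. It was studied by Haiman, who proved that it is a
free $S$-module \cite[Section 3.8]{Ha}. We will not use this theorem.

\subsection{Double residues}

Suppose that $\A$ is $1$-free. Then $\Sym^2L_1$ is a free module, and we
identify it with the span of the products of two elements of $L_1$. Let
$\BC(H)$ be the field of rational functions on $H$. For $F\in\Sym^2L_1$,
define $\rho_H(F)\in\BC(H)$ by
$$
\bigl(\alpha_H(x)^2F\bigr)\big|_{x\in H}=\rho_H(F)\,\alpha_H(y)^2 .
$$
This makes sense by \eqref{local} with $m=1$. Let
$\rho=(\rho_H):\Sym^2L_1\to\bigoplus_H\BC(H)$.

\begin{proposition}\label{residues}
If $\A$ is $1$-free, then $L_2=\ker\rho$. Hence $\A$ is $2$-free if and
only if the image of $\rho$ has projective dimension at most $1$ over $S$.
\end{proposition}

\begin{proof}
Fix $H$, write $\alpha=\alpha_H(x)$, and complete $\eta=\alpha_H(y)$ to a
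basis $\eta,y_2',\dots,y_n'$ of the linear forms in $y$. By \eqref{local},
the localizations at $(\alpha)$ of $\Sym^2L_1$ and of $L_2$ have bases
$$
\frac{\eta^2}{\alpha^2},\ \frac{\eta y_i'}{\alpha},\ y_i'y_j'
\qquad\text{and}\qquad
\frac{\eta^2}{\alpha},\ \frac{\eta y_i'}{\alpha},\ y_i'y_j'
$$
respectively. So the second is the kernel of $\rho_H$ on the first. At the
other primes of height one the two modules agree. Both are reflexive, and
the result follows.
\end{proof}

\section{Operators of order two on a graphic arrangement}

\subsection{The results}

Let $G$ be a simple graph on $\{1,\dots,n\}$. The {\it graphic arrangement}
$\A_G$ consists of the hyperplanes $x_i=x_j$ in $\BC^n$, one for each edge
$\{i,j\}$. We write $J(G)=J(\A_G)$, and call $G$ $m$-free if $\A_G$ is.

A {\it clique} is any set of pairwise adjacent vertices. Let $N[v]$ consist
of $v$ and its neighbors. For a clique $\sigma$, let $\lk\sigma$ be the set
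of vertices outside $\sigma$ which are adjacent to all of $\sigma$.

A graph is {\it chordal} if it has no induced cycle of length at least $4$.
Equivalently, its vertices can be ordered so that each vertex $v$ and its
earlier neighbors form a clique $K_v$. Put $p_v=|K_v|-1$. These numbers are
the $1$-exponents.

For $k\ge3$, the {\it $k$-sun} consists of a clique $\{u_1,\dots,u_k\}$ and
vertices $w_1,\dots,w_k$, where $w_j$ is adjacent only to $u_j$ and
$u_{j+1}$ (indices modulo $k$). A graph is {\it strongly chordal} if it is
chordal and has no induced sun. Finally, $K_{1,1,3}$ is the graph formed by
three triangles with a common edge.

\begin{theorem}\label{main}
A graph $G$ is $2$-free if and only if it is strongly chordal and has no
induced $K_{1,1,3}$. In this case its $2$-exponents $d_i$ are given by
$$
\sum_iq^{d_i}=\sum_{1\le u\le v\le n}q^{p_u+p_v}
-\sum_{\sigma}q^{|\sigma|-1+|\lk\sigma|}(q-1)^{|\sigma|-1},
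$$
where $\sigma$ runs over the cliques with at least two vertices.
\end{theorem}

For example, the formula gives $1+q+4q^2$ for a triangle, and
$1+q+5q^2+3q^3$ for two triangles with a common edge.

The following consequence contains the type $A$ case of \cite{N1}.

\begin{corollary}
Every unit interval graph is $2$-free. In other words, every ideal
subarrangement of the braid arrangement is $2$-free.
\end{corollary}

\begin{proof}
Interval graphs are strongly chordal \cite{Fa}. In a unit interval graph no
vertex has three pairwise nonadjacent neighbors, which excludes
$K_{1,1,3}$.
\end{proof}

{\bf Remark.} Tran and Tsujie \cite{TT} showed that $\A_G$ is MAT-free
exactly when $G$ is strongly chordal. So for graphic arrangements,
$2$-freeness is strictly stronger than MAT-freeness.

\medskip

{\bf Remark.} Replacing $\A_G$ by its essentialization changes the answer
only for cycles. Indeed, by \cite{AN} a localization of an $m$-free
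arrangement is $m$-free, and a product is $m$-free if and only if both
factors are $j$-free for all $j\le m$. So nothing changes for chordal $G$.
If $G$ has an induced cycle of length at least $4$ and at least one further
edge, the essentialization is not $2$-free. The essential arrangement of a
cycle is generic, and it is $2$-free by \cite{NOS}.

\subsection{Reduction to monomial ideals}

\begin{lemma}\label{lower}
If $G$ is $m$-free and $m\ge2$, then $G$ is $(m-1)$-free. In particular, a
$2$-free graph is chordal.
\end{lemma}

\begin{proof}
Use the coordinates $y_n$ and $y_i-y_n$, $i<n$. The ideals whose
intersection is $J(G)$ have generators which do not involve $y_n$. Hence
$y_nL_{m-1}$ is a direct summand of $L_m$. Now apply
Proposition \ref{dual} and Stanley's theorem.
\end{proof}

For a nonempty clique $K$, consider the divided difference
$$
\omega_K=\sum_{i\in K}\frac{y_i}{\prod_{w\in K\setminus\{i\}}(x_i-x_w)} .
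$$
Its poles are simple and lie on the hyperplanes of the edges in $K$. For
such an edge $e=\{i,j\}$ we have
\begin{equation}\label{res}
\bigl((x_i-x_j)\,\omega_K\bigr)\big|_{x_i=x_j}
=\frac{y_i-y_j}{\prod_{w\in K\setminus e}(x_i-x_w)} .
\end{equation}
Thus $\omega_K\in L_1$.

From now on let $G$ be chordal. The matrix of coefficients of the forms
$\omega_{K_v}$ is triangular, with determinant $\pm Q^{-1}$. By
\eqref{local} these forms are a basis of $L_1$ at every prime of height
one. So they are a basis of $L_1$, with $\deg\omega_{K_v}=-p_v$.

Let $B=\BC[b_1,\dots,b_n]$. For a clique $K$ put
$\mu_K=\prod_{w\notin K}b_w$. Define two monomial ideals and a $B$-module:
$$
\fc(G)=(\mu_K\mid K\text{ a clique}),\qquad
\fb(G)=\bigcap_{\text{edges }\{i,j\}}(b_i,b_j),\qquad
M(G)=\frac{\fc(G)^2+\fb(G)}{\fb(G)} .
$$
We regard $M(G)[z]$ as an $S$-module by setting $x_w=z-b_w$.

\begin{proposition}\label{monomial}
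Let $G$ be a chordal graph with at least one edge. There is an exact
sequence of $S$-modules
$$
0\to L_2\to\Sym^2L_1\to M(G)[z]\to0,
$$
in which the last map raises degrees by $2n-2$. Moreover,
$\pd_SL_2=\pd_BM(G)-2$.
\end{proposition}

\begin{proof}
Put $R=B[z]=S[z]$. For an edge $e=\{i,j\}$ with hyperplane $H_e$, we have
$R/(b_i,b_j)=S/(x_i-x_j)$. This makes $\BC(H_e)$ an $R$-module, on which
$b_w$ acts by $x_i-x_w$. Define an $R$-linear map
$$
\pi:R\to\bigoplus_e\BC(H_e),\qquad
\pi(g)_e=\frac{g \bmod (b_i,b_j)}{\prod_{w\notin e}b_w^2}.
$$
Its kernel is $\fb(G)R$.

We claim that for nonempty cliques $K,K'$,
$$
\rho(\omega_K\omega_{K'})=\pi(\mu_K\mu_{K'}).
$$
If $e\not\subset K\cap K'$, the $e$-components of both sides vanish.
Otherwise, by \eqref{res}, both are equal to
$\prod_{w\in K\setminus e}b_w^{-1}\prod_{w\in K'\setminus e}b_w^{-1}$.

So the image of $\rho$ is the $S$-span of the elements
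$\pi(\mu_K\mu_{K'})$. Here we may allow empty cliques, because
$\mu_\emptyset\in\fb(G)$. This span is stable under $z$: for $w\in K$ we
have
$$
z\mu_K=x_w\mu_K+\mu_{K\setminus\{w\}} .
$$
Hence the image of $\rho$ is $\pi(\fc(G)^2R)\cong M(G)[z]$, and
Proposition \ref{residues} gives the exact sequence. The degree shift is
$\deg\mu_K\mu_{K'}-\deg\omega_K\omega_{K'}=2n-2$.

The graded $R$-module $M(G)[z]$ is finitely generated over $S$, so it has
the same depth over $R$ and over $S$. By the Auslander--Buchsbaum formula,
$$
\pd_SM(G)[z]=\pd_RM(G)[z]-1=\pd_BM(G)-1 .
$$
This number is positive, as $M(G)[z]$ is a nonzero torsion $S$-module.
Since $\Sym^2L_1$ is free, the last assertion follows.
\end{proof}

The module $M(G)$ has a basis of monomials. For $b^c=\prod b_w^{c_w}$ put
$$
\sigma(c)=\{w\mid c_w=0\},\qquad A(c)=\{w\mid c_w=1\}.
$$
We have $b^c\in\fc(G)^2$ if and only if there are cliques $K,K'$ with
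$\sigma(c)\subset K\cap K'$ and $A(c)\subset K\cup K'$. We have
$b^c\notin\fb(G)$ if and only if $\sigma(c)$ contains an edge. Thus $b^c$
is a basis monomial of $M(G)$ if and only if
\begin{equation}\label{basis}
\begin{array}{c}
\sigma(c)\text{ is a clique},\quad |\sigma(c)|\ge2,\quad
A(c)\subset\lk\sigma(c),\\[2pt]
\text{and $A(c)$ is a union of two (possibly empty) cliques.}
\end{array}
\end{equation}

\subsection{Proof of Theorem \ref{main}}

For a graph with no edges the theorem is clear. By Lemma \ref{lower} and
Proposition \ref{monomial}, we may assume that $G$ is chordal, and we must
decide when $\pd_BM(G)\le2$.

\medskip

{\it Necessity.} Let $G'$ be an induced subgraph of $G$. Inverting the
$b_w$ with $w\notin G'$ turns $\fc(G)$ and $\fb(G)$ into the extensions of
$\fc(G')$ and $\fb(G')$. Hence $\pd M(G')\le\pd M(G)$. So it suffices to
show that $\pd M(G)\ge3$ when $G$ is $K_{1,1,3}$ or a sun.

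We compute $\Tor_i^B(M(G),\BC)$ in multidegree $c$ from the Koszul complex.
Its $i$-th term has a basis indexed by the $i$-element sets $F$ of vertices
for which $b^c/\prod_{w\in F}b_w$ is a basis monomial of $M(G)$. The
differential is the simplicial boundary, with all other sets replaced by
zero.

Let $G=K_{1,1,3}$, with common edge $\{1,2\}$, and take $c=(1,1,2,2,2)$. By
\eqref{basis}, the sets which occur are $F=\{1,2\}\cup F'$, where
$F'\subset\{3,4,5\}$ and $|F'|\le2$. Up to a shift, this is the augmented
chain complex of the boundary of a triangle. Hence $\Tor_4\ne0$.

Let $G$ be the $k$-sun. Take $c$ equal to $1$ on the $u_j$ and to $2$ on
the $w_j$. By \eqref{basis}, the sets which occur are the subsets of
$\{u_1,\dots,u_k\}$ with at least two elements, and the triples
$\{u_j,u_{j+1},w_j\}$. The boundary of such a triple is
$\pm\{u_j,u_{j+1}\}$. So these triples and pairs span an acyclic
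subcomplex. The quotient is the chain complex of the simplex on
$u_1,\dots,u_k$ relative to the cycle $u_1u_2\cdots u_k$. It has homology
in dimension $2$, that is, on sets with three elements. Hence
$\Tor_3\ne0$.

\medskip

{\it Sufficiency.} We need two known facts. The first is due to Farber
\cite{Fa}, and says that the closed neighborhood matrix of a strongly
chordal graph is totally balanced. Explicitly:

\smallskip

$(*)$ If $G$ is strongly chordal and $k\ge3$, there are no distinct
vertices $v_1,\dots,v_k$ and vertices $w_1,\dots,w_k$ such that
$v_i\in N[w_j]$ exactly when $i\equiv j$ or $i\equiv j+1$ modulo $k$.

\smallskip

The second is a part of Fr\"oberg's theorem \cite{Fr}, in the dual form
given by \cite{EaR}. We include the short proof.

\begin{lemma}\label{froberg}
If $\Gamma$ is a chordal graph, then the ideal $\fc(\Gamma)$ has projective
dimension at most $1$.
\end{lemma}

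\begin{proof}
We use induction on the number of vertices. If there are none, then
$\fc(\Gamma)=(1)$. Otherwise choose $v$ such that $K=N[v]$ is a clique.
Then $\fc(\Gamma)=b_v\fc(\Gamma-v)+(\mu_K)$. The monomial $\mu_K$ lies in
$\fc(\Gamma-v)$ and does not involve $b_v$. So the two summands intersect
in the principal ideal $(b_v\mu_K)$, and the lemma follows.
\end{proof}

Now let $G$ be strongly chordal with no induced $K_{1,1,3}$. If $\sigma$ is
a clique with $|\sigma|\ge2$, then $\lk\sigma$ does not contain three
pairwise nonadjacent vertices. So the complement of the chordal graph
induced on $\lk\sigma$ has no triangle. It has no longer induced odd cycle
either, since the complement of such a cycle contains an induced cycle of
length $4$ or $5$. Hence it is bipartite, and $\lk\sigma$ is a union of two
cliques.

Thus the last condition in \eqref{basis} follows from the others. Put
$N(\sigma)=\bigcap_{v\in\sigma}N[v]$. The basis monomials of $M(G)$ are now
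described by
\begin{equation}\label{basis2}
|\sigma(c)|\ge2,\qquad \sigma(c)\cup A(c)\subset N(\sigma(c)).
\end{equation}

Multiplication by a variable can only shrink $\sigma(c)$, so it can only
enlarge $N(\sigma(c))$. List the sets $U$ of vertices in order of
decreasing size. We obtain a filtration of $M(G)$ by submodules, whose
successive quotients $M_U$ have as a basis the monomials \eqref{basis2}
with $N(\sigma(c))=U$. It is enough to show that $\pd_BM_U\le2$ for each
$U$.

Suppose that $M_U\ne0$, and let $C=\{v\mid U\subset N[v]\}$. There is a
clique $\sigma\subset U$ with $N(\sigma)=U$. Any $v\in C$ satisfies
$\sigma\subset N[v]$, so $C\subset U$. Let $\Delta$ be the simplicial
complex on $C$ whose faces are the sets with at most one element and the
subsets of the sets $C\cap N[w]$, $w\notin U$. A set $\sigma$ satisfies
$|\sigma|\ge2$ and $N(\sigma)=U$ if and only if it is a subset of $C$ and
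is not a face of $\Delta$. So the basis of $M_U$ consists of the $b^c$ such
that
$$
c_w\ge2\ \ (w\notin U),\qquad c_w\ge1\ \ (w\in U\setminus C),\qquad
\sigma(c)\notin\Delta .
$$
It follows that $M_U$ is cyclic, with generator
$\prod_{w\notin U}b_w^2\prod_{w\in U\setminus C}b_w$, and that
$$
M_U\cong B/I_\Delta,\qquad
I_\Delta=\Bigl(\prod_{v\in C\setminus F}b_v\ \Big|\ F\in\Delta\Bigr).
$$

We claim that $\Delta$ is the complex of cliques of a chordal graph
$\Gamma$ on $C$. Let $\Gamma$ be the $1$-skeleton of $\Delta$. Suppose
first that $\Delta$ has a minimal nonface $F$ with $|F|\ge3$. For each
$v\in F$, the face $F\setminus\{v\}$ lies in some $N[w]$ with $w\notin U$,
and then $v\notin N[w]$. Applying this to three elements of $F$, we
contradict $(*)$ with $k=3$. Hence every clique of $\Gamma$ is a face of
$\Delta$.

Suppose next that $v_1,\dots,v_k$ is an induced cycle of $\Gamma$ with
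$k\ge4$. Choose $w_j\notin U$ with $v_j,v_{j+1}\in N[w_j]$. Since the cycle
has no chord, $N[w_j]$ contains no other $v_i$. This again contradicts
$(*)$, and the claim is proved.

Therefore $I_\Delta=\fc(\Gamma)B$, and Lemma \ref{froberg} gives
$\pd_BM_U\le2$. So $G$ is $2$-free.

\medskip

{\it The exponents.} Fix a clique $\sigma$ with $s=|\sigma|\ge2$, and put
$\lambda=|\lk\sigma|$. By \eqref{basis2}, the basis monomials with
$\sigma(c)=\sigma$ have exponents at least $1$ on $\lk\sigma$ and at least
$2$ outside $\sigma\cup\lk\sigma$. Their generating function is
$t^{2n-2s-\lambda}(1-t)^{s-n}$. Proposition \ref{monomial} now shows that
$(1-t)^n$ times the Hilbert series of $L_2$ is
$$
\sum_{u\le v}t^{-p_u-p_v}
-\sum_\sigma t^{2-2|\sigma|-|\lk\sigma|}(1-t)^{|\sigma|-1}.
$$
By Proposition \ref{dual} this equals $\sum_it^{-d_i}$. Setting $t=q^{-1}$
completes the proof. \qed

\section{Operators of higher order}

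\subsection{Adding a vertex of degree two}

By Proposition \ref{dual}, a graph $G$ is $m$-free for all $m$ if and only
if $J(G)$ is a free $S$-module. For an edge $e=\{a,b\}$, put
$I_e=(x_a-x_b,y_a-y_b)$. We call $e$ a {\it good} edge of $G$ if
$J(G)I_e^j$ is a free $S$-module for every $j\ge0$. If $G$ has a good edge,
then $G$ is $m$-free for all $m$.

\begin{proposition}\label{ear}
Let $G$ be obtained from $G'$ by adding a vertex $v$ adjacent exactly to
the two ends of an edge $e$.

(i) If $e$ is a good edge of $G'$, then both edges at $v$ are good edges of
$G$.

(ii) If $G$ is $m$-free and $m\ge2$, then the graph $G'-e$, obtained by
deleting the edge $e$, is $(m-1)$-free.
\end{proposition}

\begin{proof}
Let $S'\subset P'$ be the rings $S\subset P$ for $G'$. Put $J'=J(G')$ and
$J''=J(G'-e)$. Write $e=\{a,b\}$, and set
$$
X=x_v-x_a,\quad Y=y_v-y_a,\quad \xi=x_b-x_a,\quad \eta=y_b-y_a,\quad
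\delta=X\eta-Y\xi .
$$
Then $P=P'[X,Y]$ and $S=S'[X]$. The ideals of the two new edges are
$\fm=(X,Y)$ and $\fm_1=(X-\xi,Y-\eta)$.

For $j\ge1$, let $T_j$ be the set of polynomials in $X,Y$ with coefficients
in $J'$ and with no terms of degree less than $j$. Put
$N_j=J(G)\cap\fm^j$, so that $N_1=J(G)$. The substitution $X=\xi$, $Y=\eta$
gives an exact sequence
\begin{equation}\label{eval}
0\to N_j\to T_j\to J'I_e^j\to0 .
\end{equation}

Let us describe $N_j$. Factor each monomial $\nu$ in $X,Y$ of degree
greater than $j$ as $\nu=\nu_0\nu_1$ with $\deg\nu_0=j$, and put
$$
\widetilde\nu=\nu_0\bigl(\nu_1-\nu_1(\xi,\eta)\bigr)\in\fm^j\fm_1 .
$$
Then $T_j$ is the direct sum of its part of degree $j$ in $X,Y$ and the
modules $J'\widetilde\nu$, and the latter lie in $N_j$.

A form of degree $j$ in $X,Y$ over $P'$ vanishes at $(\xi,\eta)$ if and
only if it equals $\delta h$, with $h$ a form of degree $j-1$ over $P'$.
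This follows from Gauss's lemma, as $\xi$ and $\eta$ are coprime. The
element $\delta$ lies in $I_eP$, and it lies outside the prime ideal
$I_{e'}P$ for every other edge $e'$ of $G'$. So $\delta h$ has coefficients
in $J'$ if and only if $h$ has coefficients in $J''$. We conclude that
\begin{equation}\label{decomp}
N_j=\delta\,\bigl(J''\otimes\BC[X,Y]_{j-1}\bigr)\oplus
\bigoplus_\nu J'\widetilde\nu
\end{equation}
as $P'$-modules. All the summands are graded by the degree in $y$.

(i) By \eqref{decomp}, $N_j$ is contained in the ideal
$\delta\fm^{j-1}J''+\fm^j\fm_1J'$. The opposite inclusion is clear. Hence
$N_j=\fm^{j-1}N_1=J(G)\fm^{j-1}$.

Since $J'$ is free over $S'$, the module
$$
T_j=\bigoplus_{i\ge0}Y^iX^{\max(j-i,0)}J'[X]
$$
is free over $S$. The last term of \eqref{eval} is free over
$S'=S/(X-\xi)$, so it has projective dimension $1$ over $S$. Therefore, in
each degree in $y$, the module $N_j$ is finitely generated, graded and
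projective, hence free. Thus the edge $\{a,v\}$ is good. By symmetry, so is
$\{b,v\}$.

(ii) Take $j=1$ in \eqref{decomp}. Since $\delta$ has degree $1$ in $y$,
the $S'$-module $J''\cap P'_{m-1}$ is isomorphic to a direct summand of
$J(G)\cap P_m$. The latter is free over $S$, hence over $S'$. So the former
is free.
\end{proof}

\begin{corollary}\label{example}
Let $G$ consist of a clique $\{1,2,3,4\}$, a vertex $5$ adjacent to $1,2$,
and a vertex $6$ adjacent to $3,4$. Then $G$ is $1$-free and $2$-free, but
not $3$-free.
\end{corollary}

\begin{proof}
The graph is chordal and has no three pairwise nonadjacent vertices. So it
has no induced sun and no induced $K_{1,1,3}$, and Theorem \ref{main}
applies. Suppose that it is $3$-free. Applying Proposition \ref{ear}(ii)
twice, we find that the clique with the edges $\{1,2\}$ and $\{3,4\}$
removed is $1$-free. But this graph is a $4$-cycle, which is not chordal.
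\end{proof}

\subsection{Graphs without $K_4$}

A {\it $2$-path} is a graph built from a single edge by successively adding
vertices of degree two. Each new vertex is joined to the two ends of an
existing edge, and after the first step this edge must contain the vertex
added last.

\begin{theorem}\label{allorders}
Let $G$ be a graph which does not contain $K_4$. The following conditions
are equivalent.

(i) $G$ is $m$-free for all $m$.

(ii) $G$ is $m$-free for some $m\ge2$.

(iii) Every block of $G$ with at least three vertices is a $2$-path.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii).

Assume (ii). By Lemma \ref{lower} and Theorem \ref{main}, $G$ is chordal
and has no induced $K_{1,1,3}$ and no induced $3$-sun. Let $G_0$ be a block
with at least three vertices. A vertex of $G_0$ whose neighbors in $G_0$
form a clique has degree two there. Removing it leaves a $2$-connected
graph or an edge. By induction, $G_0$ is built from an edge by gluing on
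triangles along edges, each with one new vertex.

No edge lies in three triangles, since they would induce $K_{1,1,3}$. So
the triangles of $G_0$ form a tree, two of them being adjacent when they
share an edge. Suppose that a triangle $u_1u_2u_3$ has three neighbors
$u_ju_{j+1}w_j$ in this tree. As there is no $K_4$, the vertex $w_j$ is not
adjacent to $u_{j+2}$. If $w_1$ and $w_2$ were adjacent, then
$w_1u_1u_3w_2$ would be an induced $4$-cycle, and similarly for the other
pairs. So these six vertices induce a $3$-sun, which is impossible. Hence
the tree is a path. Gluing the triangles in their order along this path
shows that $G_0$ is a $2$-path. This proves (iii).

Assume (iii). The edge of the graph with two vertices and one edge is good,
because the powers of $I_e$ are free over $S$. By
Proposition \ref{ear}(i) and induction, every $2$-path has a good edge.
Thus $J(G_0)$ is free for every block $G_0$.

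It remains to show that freeness of $J$ passes from $G_1$ and $G_2$ to
$G=G_1\cup G_2$, when $G_1$ and $G_2$ have at most one common vertex. If
they are disjoint, then $J(G)=J(G_1)\otimes_\BC J(G_2)$. If they share a
vertex $v$, use the variables $x_w-x_v$ and $y_w-y_v$. There are ideals
$J_1,J_2$ in disjoint sets of these variables such that
$$
J(G_i)=J_i\otimes\BC[x_v,y_v],\qquad
J(G)=J_1\otimes J_2\otimes\BC[x_v,y_v].
$$
Each $J_i$ is a graded direct summand of $J(G_i)$, so it is free over the
polynomial ring in its own $x$-variables. Hence $J(G)$ is free over $S$,
and (i) holds.
\end{proof}

{\bf Remark.} Corollary \ref{example} shows that the equivalence of (i) and
(ii) fails for graphs which contain $K_4$. By Lemma \ref{lower}, the
classes of $m$-free graphs decrease with $m$, and the inclusions from order
$3$ to order $2$ and from order $2$ to order $1$ are strict. We do not know
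whether this chain stabilizes.

\end{document}
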